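# The exceptional times of the Langevin–Smoluchowski gradient flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karatzas, Schachermayer and Tschiderer proved the de Bruijn identity, the Wasserstein steepest descent property and their trajectorial versions for Langevin diffusions, outside a Lebesgue-null set of times. We determine exactly how large this set can be, with no curvature assumption. If the initial likelihood ratio lies in $L(\log L)^\alpha$, $1\le\alpha\le3/2$, the exceptional set has zero $(3-2\alpha)$-dimensional Hausdorff measure. For $\alpha=3/2$ it is empty and the Fisher information is continuous. Conversely, for one explicit potential, every set of zero $(3-2\alpha)$-dimensional measure consists of exceptional times for some initial law in this class. We also settle the three authors' question whether their tangent space hypothesis is automatic.

## 1. Introduction

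### Setting

Consider the diffusion $dX_t=-\nabla\Psi(X_t)\,dt+dW_t$ in $\mathbb R^n$, with generator $L=\frac12\Delta-\nabla\Psi\cdot\nabla$ and semigroup $P_t$. Its reversible measure $Q=e^{-2\Psi}dx$ may be infinite. Let $\mu_t=p_t\,dx$ be the law of $X_t$, and let $\ell_t=d\mu_t/dQ=P_t\ell_0$. Put
$$\mathcal I(u)=\int\frac{|\nabla u|^2}{u}\,dQ,\qquad I(t)=\mathcal I(\ell_t),\qquad H(t)=\int\ell_t\log\ell_t\,dQ .$$
Our standing assumption consists of conditions (i)–(iii) of [KST].

**(A)** The potential $\Psi$ is smooth and nonnegative, and $x\cdot\nabla\Psi(x)\ge-c|x|^2$ for some $c$ and all large $|x|$. The law $\mu_0$ has a density, a finite second moment and finite entropy $H(0)$.

### Previous results

Building on [JKO] and [FJ], the paper [KST] gives a backward martingale decomposition of $\log\ell_t(X_t)$. It implies
$$H(s)-H(t)=\tfrac12\int_s^tI(r)\,dr<\infty,\qquad 0\le s\le t.\tag{1}$$
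The gradient flow theorems of [KST] (Theorems 3.1 and 3.2) and their trajectorial forms (Propositions 4.5 and 4.7) are the identities (3)–(5) below. They are proved outside a Lebesgue-null set of times. The Wasserstein statements require a further hypothesis:

**(vi)** For each $t$, the field $\nabla\log\ell_t$ lies in the $L^2(\mu_t)$-closure of $\{\nabla\zeta:\zeta\in C_c^\infty\}$.

The authors leave open whether (vi) is automatic.

Without curvature assumptions, almost-everywhere results are also known on metric measure spaces [AGS2]. The results I know that hold at every positive time require much more than (A).

- If $\operatorname{Hess}\Psi$ is bounded below, the right-sided form of (3) holds at every positive time [AGS1, §2.4 and Chapter 11].
- If $\ell_0\in L^p(Q)$ with $p>1$, one can use the analyticity of $P_t$ on $L^p$ [St, LP]. Analyticity of diffusion semigroups can fail on $L^1$; see [Pe] for recent examples.

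Later trajectorial work [TY, KY, CW] treats nonlinear equations under additional regularity hypotheses. For general potentials and data outside every $L^p$ with $p>1$, I know of no earlier bound on the exceptional set beyond Lebesgue measure zero. Nor do I know an earlier example with a positive exceptional time.

### New results

Call $t>0$ **regular** if $I(t)<\infty$ and
$$\lim_{r\downarrow0}\frac1{2r}\int_{t-r}^{t+r}|I(s)-I(t)|\,ds=0 .$$
Let $\mathcal S\subset(0,\infty)$ be the set of times that are not regular. By (1), it contains every positive exceptional time of [KST].

A **gauge** is a nondecreasing function $\varphi:(0,1]\to(0,1]$ with $\varphi(1)=1$ such that $\varphi(r)/r$ is nonincreasing. The Hausdorff measure $\mathcal H^\varphi$ is defined by the sums $\sum\varphi(|J_i|)$ over finite or countable covers by short nondegenerate intervals. Put
$$\Theta(h)=h^{3/2}\varphi(h^{-1/2}),\qquad h\ge1.$$
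Then $\Theta$ is increasing, $\Theta(h)\ge h$, and $\Theta(\lambda h)\le\lambda^{3/2}\Theta(h)$ for $\lambda\ge1$. Consider the condition
$$\int\Theta(1+\log^+\ell_0)\,d\mu_0<\infty.\tag{M$_\varphi$}$$
The main case is $\varphi(r)=r^{3-2\alpha}$, $\Theta(h)=h^\alpha$, with $1\le\alpha\le3/2$. For $\alpha=1$ the condition is already part of (A).

**Theorem 1 (size of the exceptional set).** Under (A) and (M$_\varphi$), we have $\mathcal H^\varphi(\mathcal S)=0$.

If $\int(\log^+\ell_0)^{3/2}d\mu_0<\infty$, then $I$ is finite and continuous on $(0,\infty)$, and for $T\ge1$
$$I(t)\le\frac Ct\int(1+\log^+\ell_0)^{3/2}\,d\mu_0,\qquad 0<t\le T.\tag{2}$$
Here $C$ depends only on $n$, $T$ and $\sup_{s\le3T}\mathbb E|X_s|^2$.

Next we show that all the identities of [KST] hold outside $\mathcal S$, without (vi). Fix $t_0>0$ and $\beta=\nabla B$ with $B\in C_c^\infty$. A superscript $\beta$ refers to the diffusion with drift $-\nabla\Psi-\beta$ started from $\mu_{t_0}$ at time $t_0$. Its likelihood ratio $\ell^\beta_t$ and entropy $H^\beta(t)$ are still taken relative to $Q$. Let $\mathcal G_t=\sigma(X_s:t\le s\le t_0+1)$.

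**Theorem 2 (steepest descent at regular times).** Assume (A). Let $t_0$ be regular and put $Z=\nabla\log\ell_{t_0}$. Then
$$H'(t_0)=-\tfrac12I(t_0),\qquad\lim_{t\to t_0}\frac{W_2(\mu_t,\mu_{t_0})}{|t-t_0|}=\tfrac12\sqrt{I(t_0)}.\tag{3}$$
For every $\beta$ as above, with norm and inner product in $L^2(\mu_{t_0})$,
$$\lim_{t\downarrow t_0}\frac{H^\beta(t)-H(t_0)}{t-t_0}=-\tfrac12\langle Z,Z+2\beta\rangle,\qquad\lim_{t\downarrow t_0}\frac{W_2(\mu^\beta_t,\mu_{t_0})}{t-t_0}=\tfrac12\|Z+2\beta\|.\tag{4}$$
Moreover, in $L^1(\mathbb P^\beta)$,
$$\lim_{t\downarrow t_0}\frac{\mathbb E^\beta[\log\ell_{t_0}(X_{t_0})\mid\mathcal G_t]-\log\ell^\beta_t(X_t)}{t-t_0}=\Big(\tfrac12|Z|^2+2\beta\cdot\nabla\Psi-\operatorname{div}\beta\Big)(X_{t_0}).\tag{5}$$
Finally, at any time $t>0$, condition (vi) holds if and only if $I(t)<\infty$.

For the converse, fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Define
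$$\Psi_*(x)=\tfrac12|x|^2+\sum_{k\ge2}4^k\chi(x_1-2^k).$$
Then $\frac12|x|^2\le\Psi_*\le2|x|^2$ and $x\cdot\nabla\Psi_*\ge|x|^2$. Every derivative of $\Psi_*$ is $O(1+|x|^2)$.

**Theorem 3 (sharpness).** Let $n\ge1$, let $\Psi=\Psi_*$, and let $\varphi$ be a gauge.

(a) Suppose $E\subset(0,\infty)$ and $\mathcal H^\varphi(E)=0$. There is a smooth, positive, bounded initial density satisfying (A) and (M$_\varphi$) such that $I(t)=\infty$ and $H'(t)=-\infty$ for every $t\in E$.

(b) Suppose $\varphi(0+)=0$, that is, $\Theta(h)=o(h^{3/2})$. There are a smooth, positive, bounded initial density satisfying (A) and (M$_\varphi$), and a time $t_0>0$, such that
$$I(t_0)<\infty\qquad\text{but}\qquad\liminf_{t\downarrow t_0}\frac{H(t)-H(t_0)}{t-t_0}=-\infty .$$

Together the theorems give a complete characterization.

**Corollary.** Let $1\le\alpha\le3/2$ and $E\subset(0,\infty)$. There is a diffusion satisfying (A) and $\int(\log^+\ell_0)^\alpha d\mu_0<\infty$ whose entropy has no finite derivative at any point of $E$ if and only if $\mathcal H^{3-2\alpha}(E)=0$.

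In particular, for $\alpha=3/2$ the identities (3)–(5) and condition (vi) hold at every positive time. Under any moment condition (M$_\varphi$) with $\Theta(h)=o(h^{3/2})$, both (3) and (vi) can fail at positive times. Thus (vi) is not automatic, but it is not needed. Sharpness is asserted in the class (A), not in the subclass where (vi) is imposed at all times.

### Method and standard facts

The part of $\ell_0$ on which $\log\ell_0\approx h$ cannot concentrate its entropy dissipation in time windows shorter than about $h^{-1/2}$. Proposition 6 makes this precise. The scale is suggested by the analyticity angle of order $\sqrt{p-1}$ in [LP], but our proof uses a Harnack inequality in time instead.

We use the following standard facts; see [KST, §2] and [Gr, Chapters 7–8]. Under (A), the diffusion does not explode and its second moments are locally bounded in time. The semigroup is self-adjoint on $L^2(Q)$, with Dirichlet form $\frac12\int\nabla f\cdot\nabla g\,dQ$. For nonzero $f\ge0$ in $L^1(Q)$ or $L^2(Q)$, the function $P_tf(x)$ is smooth and positive for $t>0$ and solves $\partial_tu=Lu$. By local parabolic regularity, it is smooth up to $t=0$ if $f$ is smooth.

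In particular, the regularity required in conditions (iv)–(v) of [KST] holds. Also, $I$ is lower semicontinuous on $(0,\infty)$ by Fatou's lemma.

We will repeatedly use the Cauchy–Schwarz inequality
$$\frac{|\sum_k y_k|^2}{\sum_k u_k}\le\sum_k\frac{|y_k|^2}{u_k},\qquad u_k>0,\tag{6}$$
and its integral version. In Sections 2–4, spatial integrals with no measure shown, and all norms, are taken with respect to $Q$.

## 2. A Harnack inequality in time

The idea of the next lemma is to rescale time in the Benamou–Brenier formula for the Schrödinger problem [CGP, GLR]. The time dependence of the entropic cost is studied in [CT] under a curvature bound. We give a direct proof that needs no such bound.

**Lemma 4.** Let $f,g\in L^2(Q)$ be nonnegative and nonzero, and put
$$\psi(s)=-\log\frac{\langle P_sf,g\rangle}{\|f\|_2\|g\|_2}.$$
For each $t>0$ there are $A_-,A_0,A_+\ge0$ with sum $\psi(t)$ such that
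$$\psi(\lambda t)\le A_-/\lambda+A_0+A_+\lambda\qquad\text{for all }\lambda>0.\tag{7}$$
Consequently, for all $b\in\mathbb R$,
$$t|\psi'(t)|\le\psi(t),\qquad\psi(te^b)+\psi(te^{-b})\le2\psi(t)\cosh b.\tag{8}$$

*Proof.* First work on a flat torus, with a smooth potential and with $f,g$ smooth, positive and of norm one. For $0\le s\le t$ put
$$u_s=P_sf,\quad w_s=P_{t-s}g,\quad\rho_s=\frac{u_sw_s}{\langle P_tf,g\rangle},\quad v=\tfrac12\nabla\log\frac wu,\quad\sigma=\tfrac12\nabla\log\rho .$$
Each $\rho_s$ is a probability density. For smooth $F=F_s(x)$, integration by parts gives
$$\frac d{ds}\int F\rho=\int(\partial_sF+v\cdot\nabla F)\rho,\qquad\int(LF)\rho=-\int(\sigma\cdot\nabla F)\rho .$$
In particular, $\frac d{ds}\int\rho\log\rho=2\int(v\cdot\sigma)\rho$.

Take $F_s=\log P_{\lambda s}f$, so that $\partial_sF=\lambda(LF+\frac12|\nabla F|^2)$. Then
$$\frac d{ds}\int F\rho=\int\Big(\frac\lambda2|\nabla F|^2+(v-\lambda\sigma)\cdot\nabla F\Big)\rho\ \ge\ \int\Big(-\frac{|v|^2}{2\lambda}+v\cdot\sigma-\frac\lambda2|\sigma|^2\Big)\rho .$$
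Equality holds for $\lambda=1$, because then $\nabla F=\sigma-v$. By Jensen's inequality,
$$-\psi(\lambda t)\ge\int\rho_t\,(F_t+\log g-\log\rho_t),$$
again with equality for $\lambda=1$. Integrate the first inequality over $[0,t]$ and insert it into the second. This gives (7), with equality at $\lambda=1$, for
$$A_-=\tfrac12\int_0^t\!\!\int|v|^2\rho\,ds,\qquad A_+=\tfrac12\int_0^t\!\!\int|\sigma|^2\rho\,ds,\qquad A_0=\tfrac12\int\rho_0\log\frac{\rho_0}{f^2}+\tfrac12\int\rho_t\log\frac{\rho_t}{g^2}.$$
We have $A_0\ge0$ because $f^2$ and $g^2$ are probability densities.

The existence of such a triple is preserved under finite pointwise limits of the functions $\psi$, since the triples stay bounded. So it extends to nonzero smooth $f,g\ge0$ on the torus.

Now let $f,g\in C_c^\infty(\mathbb R^n)$. Embed a large cube containing their supports in a larger torus, and extend $\Psi$ smoothly from the cube. The two diffusions agree until they leave the cube. By non-explosion, the corresponding functions $\psi$ converge as the cube grows. Density in $L^2(Q)$ gives the general case.

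Since (7) is an equality at $\lambda=1$, we have $t\psi'(t)=A_+-A_-$. This gives the first part of (8). For the second, add (7) for $\lambda=e^{b}$ and $\lambda=e^{-b}$. ∎

**Lemma 5.** Let $g\in L^2(Q)$ be nonnegative and nonzero, let $u_s=P_sg$, and let $t>0$.

(a) If $\lambda>0$ and $S=\{tLu_t>\lambda u_t\}$ or $S=\{-tLu_t>\lambda u_t\}$, then $\|u_t1_S\|_2\le e^{-\lambda}\|g\|_2$.

(b) If $0<\delta\le1$, $w=\frac1{2\delta}\int_{-\delta}^\delta u_{te^b}\,db$ and $S=\{u_t>ew\}$, then $\|u_t1_S\|_2\le e^{-1/\delta^2}\|g\|_2$.

*Proof.* We may assume $Q(S)>0$. Apply Lemma 4 to the pair $g$, $u_t1_S$, and put $c(s)=\int_Su_su_t$. Then $e^{-\psi(t)}=\|u_t1_S\|_2/\|g\|_2$.

In (a), $t|c'(t)|\ge\lambda c(t)$. Hence $\psi(t)\ge\lambda$ by (8).

In (b), use the arithmetic–geometric mean inequality, (8), and $\cosh\delta-1\le\delta^2$:
$$c(t)\ge\frac e{2\delta}\int_{-\delta}^\delta c(te^b)\,db\ge\frac e{2\delta}\int_{-\delta}^\delta\sqrt{c(te^b)c(te^{-b})}\,db\ge c(t)\,e^{1-\delta^2\psi(t)}.$$
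Hence $\psi(t)\ge\delta^{-2}$. ∎

## 3. A mean value inequality for the Fisher information

Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Proposition 6.** Let $T,M,h\ge1$. Let $0\le g\le e^h$ be nonzero, put $u_s=P_sg$, and suppose $\int\langle x\rangle^2u_s\le M$ for $0\le s\le3T$. Put
$$m=\int g,\qquad a=hm+\frac1h,\qquad\delta=h^{-1/2}.$$
Then $s\mapsto\mathcal I(u_s)$ is finite and continuous on $(0,3T)$. With $C=C(n,T,M)$,
$$\int_0^{3T}\mathcal I(u_s)\,ds\le Ca,\tag{9}$$
$$t\,\mathcal I(u_t)\le\frac C\delta\int_{te^{-\delta}}^{te^\delta}\mathcal I(u_s)\,ds+Ca,\qquad0<t\le T.\tag{10}$$

*Proof.* **Step 1: small sets and time derivatives.** Suppose $s\le3T$, $\lambda\ge h$ and $\|u_s1_S\|_2\le e^{-\lambda}\|g\|_2$. We have $\|g\|_2^2\le Me^h$, and $Q(|x|\le R)\le CR^n$ because $\Psi\ge0$. Splitting at $|x|=R=e^{\lambda/(2n)}$ gives
$$\int_Su_s\le Ce^{-\lambda/2}R^{n/2}+MR^{-2}\le Ce^{-\lambda/(4n)}.\tag{11}$$
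By Lemma 5(a) and the layer-cake formula,
$$s^2\int\frac{(Lu_s)^2}{u_s}\le h^2m+C\int_h^\infty\lambda e^{-\lambda/(4n)}d\lambda\le Cha.\tag{12}$$

**Step 2: continuity and (9).** Put
$$\varepsilon(x)=e^{-h}\langle x\rangle^{-n-1},\qquad\omega=\log(e^h/\varepsilon)=2h+(n+1)\log\langle x\rangle .$$
Then $|\nabla\log\varepsilon|\le n+1$ and $\int\varepsilon+\mathcal I(\varepsilon)\le Ce^{-h}$. For $u=u_s$ we have $|\log u|\le\omega+\log^+(\varepsilon/u)$. Also $u(\log^+(\varepsilon/u))^j\le C\varepsilon$ for $j=1,4$. Using $\log\langle x\rangle\le h+e^{-h}\langle x\rangle$ and $\log^4\langle x\rangle\le C\langle x\rangle^2$, we obtain
$$\int u|\log u|\le Ca,\qquad\int u\,(\omega^4+|\log u|^4)\le Ch^4.\tag{13}$$

By Hölder's inequality,
$$\int_{|x|>R}|Lu|(1+|\log u|)\le\Big(\int\frac{(Lu)^2}u\Big)^{1/2}\Big(\int u(1+|\log u|)^4\Big)^{1/4}\Big(\frac M{R^2}\Big)^{1/4}.$$
This tends to zero as $R\to\infty$, locally uniformly in $s\in(0,3T)$. Since $u$ is smooth and positive, both $s\mapsto Lu_s$ and $s\mapsto Lu_s\log u_s$ are continuous into $L^1(Q)$. Conservation of mass then gives $\int Lu_s=0$, and $\frac d{ds}\int u_s\log u_s=\int Lu_s\log u_s$.

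For $0<\eta<1$, the function $\log^+(u/\eta)$ is in the domain of the Dirichlet form. Therefore
$$\int_{u>\eta}\frac{|\nabla u|^2}u=-2\int Lu\,\log^+(u/\eta)=-2\int Lu\,\log(u\vee\eta).$$
Letting $\eta\downarrow0$ gives
$$\mathcal I(u_s)=-2\int Lu_s\log u_s=-2\frac d{ds}\int u_s\log u_s.$$
So $\mathcal I(u_s)$ is finite and continuous, and (13) gives (9).

**Step 3: comparison with a time average.** Fix $t\le T$, write $u=u_t$, and let $w$ be as in Lemma 5(b). Then $\int w=m$. By (6) and (12),
$$\mathcal I(w)\le\frac e{2\delta t}\int_{te^{-\delta}}^{te^\delta}\mathcal I(u_s)\,ds,\qquad\int\frac{(Lw)^2}w\le\frac{Cha}{t^2}.\tag{14}$$
In particular $\nabla u,\nabla w,Lu,Lw\in L^1(Q)$.

We will use the identity
$$\int\nabla z\cdot\nabla\xi=-2\int\xi\,Lz.\tag{15}$$
It holds, with both sides finite, whenever $z$ is smooth with $\nabla z,Lz\in L^1(Q)$, the function $\xi$ is bounded and locally Lipschitz, and the negative part of $\nabla z\cdot\nabla\xi$ is integrable. To see this, insert cutoffs that increase to $1$ and whose gradients tend uniformly to zero.

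Put $V=ew+\varepsilon$ and $S=\{u>V\}$. Then $\int V\le Ca/h$ and $\mathcal I(V)\le e\mathcal I(w)+Ce^{-h}$. By Lemma 5(b) and (11),
$$\int_Su\le Ce^{-h/(4n)}.\tag{16}$$

*The complement of $S$.* Let $\theta=V/(u+V)$, so that $\theta u\le\min(u,V)$. Apply (15) to $u$ and $\xi=N\wedge\log(1+V/u)$. On $G_N=\{\xi<N\}$ we have $\nabla\xi=\theta(\nabla\log V-\nabla\log u)$. Also $0\le\xi\le\sqrt{V/u}$. Hence
$$\begin{aligned}\int_{G_N}\theta u|\nabla\log u|^2&=\int_{G_N}\theta u\,\nabla\log u\cdot\nabla\log V+2\int\xi Lu\\&\le\tfrac12\int_{G_N}\theta u|\nabla\log u|^2+\tfrac12\mathcal I(V)+2\Big(\int\frac{(Lu)^2}u\Big)^{1/2}\Big(\int V\Big)^{1/2}.\end{aligned}$$
The last term is at most $Ca/t$ by (12). Absorb the first term and let $N\to\infty$. Since $\theta\ge\frac12$ off $S$,
$$\int_{S^c}\frac{|\nabla u|^2}u\le2e\,\mathcal I(w)+\frac{Ca}t.\tag{17}$$

*The set $S$.* Put $z=u-ew$, so that $S=\{z>\varepsilon\}$. Apply (15) to $z$ and $\xi=N\wedge\log((z\vee\varepsilon)/\varepsilon)$. Here $0\le\xi\le\omega1_S$. With $S_N=\{\varepsilon<z<e^N\varepsilon\}$, almost everywhere
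$$\nabla z\cdot\nabla\xi=1_{S_N}\Big(\frac{|\nabla z|^2}z-\nabla z\cdot\nabla\log\varepsilon\Big).$$
The second term is integrable, so (15) applies and shows that the first is integrable too. On $S$,
$$\nabla z\cdot\nabla\log\varepsilon\le\frac{|\nabla z|^2}{2z}+\frac{(n+1)^2}2u.$$
Absorbing and letting $N\to\infty$, we get
$$\int_S\frac{|\nabla z|^2}z\le(n+1)^2\int_Su+4\int_S\omega|Lz| .$$
On $S$ we have $w<u$, so $|Lz|\le\sqrt u\,\big(|Lu|/\sqrt u+e|Lw|/\sqrt w\big)$. By (12), (13), (14) and (16),
$$\int_S\omega|Lz|\le\frac{C\sqrt{ha}}t\Big(\int u\omega^4\Big)^{1/4}\Big(\int_Su\Big)^{1/4}\le\frac{Ch^2e^{-h/(16n)}}t\le\frac{Ca}t .$$
Since $u=z+ew$, inequality (6) now gives
$$\int_S\frac{|\nabla u|^2}u\le e\,\mathcal I(w)+\frac{Ca}t.\tag{18}$$
Adding (17) and (18) and using (14) proves (10). ∎

## 4. Proof of Theorem 1

Fix $T>1$ and let $M=\sup_{s\le3T}\mathbb E\langle X_s\rangle^2$. Write $\ell_0=\sum_{k\ge0}f_k$, where
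$$f_0=\ell_01_{\{\ell_0\le e\}},\qquad f_k=\ell_01_{\{4^{k-1}<\log\ell_0\le4^k\}}\quad(k\ge1).$$
Proposition 6 applies to each nonzero $f_k$ with $h=4^k$. Put
$$\delta_k=2^{-k},\qquad m_k=\int f_k,\qquad a_k=4^km_k+4^{-k},\qquad\gamma_k=\varphi(\delta_k)/\delta_k .$$
Since $\gamma_ka_k=\Theta(4^k)(m_k+16^{-k})$,
$$\sum_k\gamma_ka_k\le8\int\Theta(1+\log^+\ell_0)\,d\mu_0+2<\infty.\tag{19}$$

For $s\in(0,3T)$ let $I_k(s)=\mathcal I(P_sf_k)$, with $\mathcal I(0)=0$. Set $I_k=0$ outside this interval. Let $I_{\le K}(s)=\mathcal I(P_s\sum_{k\le K}f_k)$. This function is continuous, by Proposition 6 with $h=4^K$.

If $\sum_kI_k(s)<\infty$, then $\sum_k\|\nabla P_sf_k\|_1\le\sum_k(m_kI_k(s))^{1/2}<\infty$. So $\sum_k\nabla P_sf_k$ converges to $\nabla\ell_s$ in $L^1$ and almost everywhere. By (6) and dominated convergence,
$$I_{\le K}(s)\to I(s)\le\sum_kI_k(s)\qquad\text{whenever }\sum_kI_k(s)<\infty.\tag{20}$$
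For the same reason, for all $s\in(0,3T)$,
$$I(s)\le I_{\le K}(s)+\sum_{k>K}I_k(s).\tag{21}$$

**The case $\varphi\equiv1$.** By (9) and (10), $sI_k(s)\le Ca_k/\delta_k=C\gamma_ka_k$ for $s\le T$. With (19) and (20), this proves (2). It also shows that the tail in (21) tends to zero locally uniformly on $(0,T]$. By (20) and (21), $I$ is upper semicontinuous. It is also lower semicontinuous, hence continuous.

**The general case.** It suffices to treat times in $U=(1/T,T)$. We remove two $\mathcal H^\varphi$-null sets.

Let $\mathcal D_k$ be the family of half-open dyadic intervals of length $\delta_k$ that meet $U$. For $J\in\mathcal D_k$, let $J^*$ be its $(2T+1)\delta_k$-neighbourhood. By (10),
$$I_k(s)\le c_J:=C\Big(\frac1{\delta_k}\int_{J^*}I_k(r)\,dr+a_k\Big)\qquad\text{if }s\in U,\ \operatorname{dist}(s,J)\le\delta_k.\tag{22}$$
There are at most $C/\delta_k$ intervals in $\mathcal D_k$, and the $J^*$ have bounded overlap. Hence (9) and (19) give
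$$\sum_k\sum_{J\in\mathcal D_k}c_J\,\varphi(|J|)\le C\sum_k\gamma_ka_k<\infty.\tag{23}$$

*The first null set.* Let $N_1=\{t\in U:\sum_{J\ni t}c_J=\infty\}$. Fix $K$ and consider only intervals of generation at least $K$. For $\theta>0$, let $\mathcal F_\theta$ consist of those $J$ for which
$$\sum_{J'\supsetneq J}c_{J'}\le\theta<\sum_{J'\supseteq J}c_{J'} .$$
Each $\mathcal F_\theta$ covers $N_1$. A given $J$ belongs to $\mathcal F_\theta$ for a set of $\theta$ of measure $c_J$. By (23),
$$\int_0^\infty\sum_{J\in\mathcal F_\theta}\varphi(|J|)\,d\theta<\infty,$$
so the integrand has infimum zero. Since $K$ is arbitrary, $\mathcal H^\varphi(N_1)=0$.

*The second null set.* For $\eta>0$ let
$$N_{2,\eta}=\Big\{t\in U:\ \limsup_{r\downarrow0}\frac1r\int_{t-r}^{t+r}\sum_{k:\,\delta_k<r}I_k(s)\,ds>\eta\Big\}.$$
Let $\nu_K$ be the measure $\sum_{k>K}\gamma_kI_k(s)\,ds$. Its total mass tends to zero as $K\to\infty$, by (9) and (19).

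If $\delta_k<r\le1$, then $1/r\le\gamma_k/\varphi(r)$. So for each $t\in N_{2,\eta}$ there is $r<\delta_K$ with $\nu_K([t-r,t+r])>\eta\varphi(r)$. By the Vitali covering lemma, there is a disjoint family of these intervals, with radii $r_i$, whose fivefold enlargements cover $N_{2,\eta}$. For $K\ge4$,
$$\sum_i\varphi(10r_i)\le10\sum_i\varphi(r_i)\le\frac{10}\eta\,\nu_K(\mathbb R).$$
Thus $N_2=\bigcup_{j\ge1}N_{2,1/j}$ is $\mathcal H^\varphi$-null.

*Conclusion.* Let $t\in U\setminus(N_1\cup N_2)$, and let $J_k\in\mathcal D_k$ contain $t$. By (22), $\sum_kI_k(t)<\infty$, so $I(t)<\infty$. Average (21) over $[t-r,t+r]$. Use (22) for the terms with $\delta_k\ge r$, and $t\notin N_2$ for the others. This gives
$$\limsup_{r\downarrow0}\frac1{2r}\int_{t-r}^{t+r}I(s)\,ds\le I_{\le K}(t)+\sum_{k>K}c_{J_k}.$$
As $K\to\infty$, the right side tends to $I(t)$ by (20). By lower semicontinuity, the negative part of $I(s)-I(t)$ tends to zero as $s\to t$. Hence $t$ is regular. ∎

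## 5. Proof of Theorem 2

**The tangent space.** Let $\mu$ be a probability measure, and let $\Phi$ be smooth with $\nabla\Phi\in L^2(\mu)$. Choose smooth bounded functions $\tau_N$ with $0\le\tau_N'\le1$ and $\tau_N(y)=y$ for $|y|\le N$. Let $\zeta_0\in C_c^\infty$ equal $1$ near the origin. Then
$$\nabla\big(\zeta_0(x/R)\,\tau_N(\Phi)\big)\to\nabla\Phi\quad\text{in }L^2(\mu)$$
as first $R\to\infty$ and then $N\to\infty$. So $\nabla\Phi$ is a limit of gradients of test functions. Taking $\Phi=\log\ell_t$ shows that $I(t)<\infty$ implies (vi) at $t$. The converse is immediate.

**Results used from [KST].** Put $d_s=\frac12|\nabla\log\ell^\beta_s|^2+2\beta\cdot\nabla\Psi-\operatorname{div}\beta$. The following hold for $0<t_0\le t\le t_0+1$. Neither requires (vi).

- By [KST, Theorem 4.2], $\int_{t_0}^t|d_s(X_s)|\,ds$ is $\mathbb P^\beta$-integrable. The numerator in (5) equals $\mathbb E^\beta[\int_{t_0}^td_s(X_s)\,ds\mid\mathcal G_t]$.
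- By [KST, Lemmas 5.8 and 5.9], the ratio $Y=\ell^\beta/\ell$ is bounded on $[t_0,t_0+1]\times\mathbb R^n$, and $\int_{t_0}^t\int|\nabla\log Y_s|^2d\mu_s\,ds\le C(t-t_0)^2$.

**Convergence of averages.** The function $\ell$ is smooth and positive, and $t_0$ is regular. Subtracting the integral over $\{|x|\le R\}$ from $I(s)$ therefore gives
$$\lim_{R\to\infty}\limsup_{t\downarrow t_0}\frac1{t-t_0}\int_{t_0}^t\int_{|x|>R}|\nabla\log\ell_s|^2\,d\mu_s\,ds=0 .$$
Since
$$|\nabla\log\ell^\beta|^2p^\beta\le C\big(|\nabla\log\ell|^2+|\nabla\log Y|^2\big)p,$$
the same holds for $\ell^\beta$ and $\mu^\beta$. Also $\ell^\beta$ is smooth and positive up to time $t_0$. With $v_s=-\frac12\nabla\log\ell_s^\beta-\beta$, it follows that as $t\downarrow t_0$,
$$\frac1{t-t_0}\int_{t_0}^t\mathcal I(\ell^\beta_s)\,ds\to I(t_0),\qquad\frac1{t-t_0}\int_{t_0}^t\|v_s\|^2_{L^2(\mu_s^\beta)}\,ds\to\|v_{t_0}\|^2.\tag{24}$$

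**Entropy.** The averages of $|\nabla\log\ell^\beta_s|^2(X_s)$ over $[t_0,t]$ converge almost surely to $|Z|^2(X_{t_0})$. By (24) and Scheffé's lemma, they converge in $L^1(\mathbb P^\beta)$. The other terms of $d_s$ are bounded and continuous. So the averages of $d_s(X_s)$ converge in $L^1$ to $d_{t_0}(X_{t_0})$.

As $t\downarrow t_0$, the $\sigma$-fields $\mathcal G_t$ increase. By path continuity, $X_{t_0}$ is measurable with respect to their limit. Martingale convergence now gives (5). Taking expectations gives the first part of (4), because integration by parts yields
$$\int(2\beta\cdot\nabla\Psi-\operatorname{div}\beta)\,d\mu_{t_0}=\langle Z,\beta\rangle.$$

**Distance.** Write $D(t)=W_2(\mu^\beta_t,\mu_{t_0})$. The curve $\mu^\beta$ solves the continuity equation with velocity $v$. Hence $D(t)\le\int_{t_0}^t\|v_s\|_{L^2(\mu^\beta_s)}ds$ by [AGS1, Theorem 8.3.1]. By (24),
$$\limsup_{t\downarrow t_0}\frac{D(t)}{t-t_0}\le\|v_{t_0}\|.$$
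For $\zeta\in C_c^\infty$, Taylor's formula along an optimal coupling gives
$$\Big|\int\zeta\,d(\mu^\beta_t-\mu_{t_0})\Big|\le\|\nabla\zeta\|\,D(t)+\tfrac12\|\nabla^2\zeta\|_\infty D(t)^2 .$$
Dividing by $t-t_0$ and using the continuity equation, we obtain
$$|\langle\nabla\zeta,v_{t_0}\rangle|\le\|\nabla\zeta\|\,\liminf_{t\downarrow t_0}\frac{D(t)}{t-t_0}.$$
By the first paragraph, we may let $\nabla\zeta\to v_{t_0}=-\frac12(Z+2\beta)$. This completes (4).

For $\beta=0$, regularity of $t_0$ gives (24) from the left as well. The same distance argument, together with (1), then gives the two-sided limits (3). ∎

## 6. Proof of Theorem 3

It suffices to treat $n=1$. For $n>1$, start the remaining coordinates independently in their stationary Gaussian law. This only multiplies $\ell_t$ by a constant.

Write $\Psi=\Psi_*$ and
$$\Psi'(x)=x+\kappa(x),\qquad\kappa(x)=\sum_{k\ge2}4^k\chi'(x-2^k)\ge0 .$$
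The potential has a cliff of height $4^k$ at $2^k$. Mass started near $2^ke^\tau$ descends this cliff within time about $2^{-k}$ of $\tau$. We quantify this through the probability flux, which evolves under the Siegmund dual diffusion [Si]
$$d\widehat X_t=+\Psi'(\widehat X_t)\,dt+dW_t .$$

### The dual diffusion

**Lemma 7.** For $T\ge1$ there are $k_T$ and $R_T$ with the following property. If $k\ge k_T$ and $\widehat X_0=x\in[2^k,2^k+1]$, then $\widehat X$ does not explode by time $T$, and
$$\mathbb P_x\Big(\sup_{t\le T}|\widehat X_t-2^ke^t|\le R_T\Big)\ge\tfrac12 .$$

*Proof.* Up to explosion,
$$\widehat X_t=e^t\Big(x+N_t+\int_0^te^{-s}\kappa(\widehat X_s)\,ds\Big),\qquad N_t=\int_0^te^{-s}dW_s.\tag{25}$$
By Doob's inequality, $\mathbb E\sup_t|N_t|\le2$.

Choose a smooth function $0\le\lambda\le1$, supported in $[-1,2]$ and equal to $1$ on $[0,1]$. Put
$$\Lambda(y)=\int_x^y\sum_{i\ge2}\lambda(r-2^i)\,dr .$$
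Then $\Lambda'\Psi'\ge\kappa$ and $|\Lambda''|\le C$. For $y>x$, only the indices $i\ge k$ with $2^i<y+1$ contribute, and each contributes at most $3$. Hence $\Lambda(y)\le3\cdot2^{-k}(1+|y|)$ for all $y$.

Let $\sigma$ be the minimum of $T$ and the exit time from a large bounded interval. Put $D=\mathbb E\int_0^\sigma\kappa(\widehat X_s)\,ds<\infty$. Itô's formula and (25) give
$$D\le CT+\mathbb E\Lambda(\widehat X_\sigma)\le CT+3\cdot2^{-k}\big(1+e^T(2^k+3+D)\big).$$
If $2^k\ge6e^T$, this implies $D\le C_T$, uniformly in $k$, $x$ and the interval. Let the interval increase to $\mathbb R$. By (25), there is no explosion by time $T$, and
$$\mathbb E\sup_{t\le T}|\widehat X_t-2^ke^t|\le e^T(3+C_T).$$
Markov's inequality finishes the proof. ∎

### Building blocks

Fix $T\ge1$, $k\ge k_T$ and $\tau\in[0,T]$. Choose a smooth function $0\le b\le4^{-k}$ such that
$$b(y)=4^{-k}\ \text{ if }|y-2^ke^\tau|\le R_T+e^T,\qquad b(y)=0\ \text{ if }|y-2^ke^\tau|\ge R_T+e^T+1 .$$
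After increasing $k_T$, the support of $b$ lies in $[2^{k-1},2^{k+1}e^T]$. The *block* with parameters $(T,k,\tau)$ is the smooth nondecreasing function
$$g(x)=2\int_{-\infty}^xb(y)e^{2\Psi(y)}\,dy .$$

For $x\ge y\ge2^{k-1}$ we have $2\Psi(x)-2\Psi(y)\ge2^k(x-y)$. Therefore
$$g(x)e^{-2\Psi(x)}\le2\int_{-\infty}^xb(y)e^{-2^k(x-y)}dy\le2\cdot8^{-k}.\tag{26}$$
For $y\in\operatorname{supp}b$ and $r\ge0$,
$$\Theta(1+(y+r)^2)\le C_T(1+r)^3\,\Theta(4^k)=C_T(1+r)^3\,8^k\varphi(2^{-k}).$$
Also $\int b\,dy\le C_T4^{-k}$, and $g$ is constant to the right of $2^{k+1}e^T$. So (26) gives a constant $\Gamma_T\ge1$, depending only on $T$, such that
$$g\le e^{\Gamma_T4^k},\qquad\int g\,dQ\le\Gamma_T8^{-k},\qquad\int\Theta(1+x^2)\,g\,dQ\le\Gamma_T\,\varphi(2^{-k}).\tag{27}$$

**Lemma 8.** Let $g_i$ be blocks with parameters $(T_i,k_i,\tau_i)$, and let $c_i\ge1$ satisfy $\sum_ic_i\Gamma_{T_i}\varphi(2^{-k_i})<\infty$. Put
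$$\ell_0=c\Big(1+\sum_ic_ig_i\Big),$$
where $c>0$ normalizes the mass. Then $p_0$ is smooth, positive and bounded, and (A) and (M$_\varphi$) hold. For every $t>0$,
$$I(t)\ge\frac{3c}2\sum_{i:\ t\le T_i,\ |t-\tau_i|\le2^{-k_i}}c_i\ -\ C(1+t),\tag{28}$$
with $C$ independent of $t$.

*Proof.* Summability implies that only finitely many $k_i$ lie below any given bound. So the sum defining $\ell_0$ is locally finite. By (26) and $\varphi(r)\ge r$, the density $p_0$ is bounded. Hence $\log^+\ell_0\le C(1+x^2)$. Conditions (A) and (M$_\varphi$) now follow from (27).

Consider the leftward flux
$$j=\tfrac12e^{-2\Psi}\partial_x\ell=\tfrac12\partial_xp+\Psi'p .$$
It is smooth on $[0,\infty)\times\mathbb R$. Its initial value is $j_0=c\sum_ic_ib_i$, where $b_i$ is the bump defining $g_i$.

The function $\ell_0$ is nondecreasing, and solutions of the one-dimensional SDE driven by the same noise stay ordered. So $\ell_t=P_t\ell_0$ is nondecreasing, and $j\ge0$. The Fokker–Planck equation reads $\partial_tp=\partial_xj$, whence
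$$\partial_tj=\tfrac12\partial_x^2j+\Psi'\partial_xj .$$
Apply Itô's formula to $j_{t-s}(\widehat X_s)$, stopped on leaving a bounded interval. Since $j\ge0$, letting the interval grow gives
$$j_t(x)\ge\mathbb E_x\big[j_0(\widehat X_t);\ \text{no explosion by time }t\big].$$

Suppose $t\le T_i$ and $|t-\tau_i|\le2^{-k_i}$. Then $2^{k_i}|e^t-e^{\tau_i}|\le e^{T_i}$. By Lemma 7,
$$\mathbb E_xb_i(\widehat X_t)\ge\tfrac12\,4^{-k_i}\qquad\text{for }x\in[2^{k_i},2^{k_i}+1].$$
The integral of $\kappa$ over this interval is $4^{k_i}$. Summing over these $i$, we get
$$\int\kappa\,j_t\,dx\ge\frac c2\sum_{i:\ t\le T_i,\ |t-\tau_i|\le2^{-k_i}}c_i.\tag{29}$$

Let $\zeta$ be a finite partial sum of the series defining $\kappa$. Then $\zeta\Psi'\ge\zeta^2$ and $|\zeta'|\le Cx^2$. Integration by parts gives
$$\int\zeta j_t\,dx=\int(\zeta\Psi'-\tfrac12\zeta')\,p_t\,dx\ge\int\zeta^2p_t\,dx-C\,\mathbb EX_t^2 .$$
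Consequently
$$I(t)=4\int\frac{j_t^2}{p_t}\,dx\ge4\int\zeta j_t\,dx-\int\zeta^2p_t\,dx\ge3\int\zeta j_t\,dx-C\,\mathbb EX_t^2 .$$
Since $x\Psi'\ge0$, we have $\mathbb EX_t^2\le\mathbb EX_0^2+t$. Let $\zeta\uparrow\kappa$ and use (29). ∎

### Proof of (a)

We have $\mathcal H^\varphi(E)=0$ and $\varphi(2r)\le2\varphi(r)$. So for each integer $T\ge1$ we can cover $E\cap(0,T]$ by intervals $[\tau-2^{-k},\tau+2^{-k}]$, with $\tau\in[0,T]$ and $k\ge k_T$, such that
$$\sum\varphi(2^{-k})\le2^{-T}/\Gamma_T.$$
Apply Lemma 8 to all the corresponding blocks, with $c_i=1$.

Each $t\in E$ is covered at least once for every integer $T\ge t$. Hence $I(t)=\infty$ by (28). By lower semicontinuity, $I(s)\to\infty$ as $s\to t$. Then (1) gives $H'(t)=-\infty$. ∎

### Proof of (b)

We use only blocks with $T=2$. By (27) and $x\Psi'\ge0$, they satisfy the hypotheses of Proposition 6 with $h=\Gamma_24^k$ and a common $M$. So for each such block, $s\mapsto\mathcal I(P_sg)$ is continuous on $[1,2]$, and
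$$\int_1^2\mathcal I(P_sg)\,ds\le C_0\,2^{-k}.\tag{30}$$

We construct nested nondegenerate closed intervals $K_0=[1,2]\supset K_1\supset\cdots$. Given $K_{i-1}$, let $\tau_i$ be its right endpoint and put $A_i=\exp(4^i)$. Since $\varphi(0+)=0$, we can choose $k_i$ so large that the block $g_i$ with parameters $(2,k_i,\tau_i)$ is defined and $r_i=2^{-k_i}$ satisfies
$$A_ir_i\le\min(|K_{i-1}|,1/i),\qquad iA_i\varphi(r_i)\le2^{-i}.$$
The integral of $1/(\tau_i-s)$ over $[\tau_i-A_ir_i,\tau_i-r_i]$ equals $4^i$. By (30) and continuity, this interval contains a nondegenerate closed interval $K_i$ on which
$$(\tau_i-s)\,\mathcal I(P_sg_i)\le2C_0\,4^{-i}r_i.\tag{31}$$

Let $t_0\in\bigcap_iK_i$, and put $c_i=i(\tau_i-t_0)/r_i$. Then $i\le c_i\le iA_i$, so Lemma 8 applies. By countable subadditivity of $\mathcal I$, proved as in (20), and by (31),
$$I(t_0)\le c\sum_ic_i\,\mathcal I(P_{t_0}g_i)\le2cC_0\sum_ii\,4^{-i}<\infty .$$
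On the other hand, $\tau_i\downarrow t_0$ and $[\tau_i-r_i,\tau_i]\subset[t_0,\tau_i]$. By (28),
$$\frac1{\tau_i-t_0}\int_{t_0}^{\tau_i}I(s)\,ds\ge\frac{r_i}{\tau_i-t_0}\Big(\frac{3c}2c_i-C\Big)\ge\frac{3c}2\,i-C\longrightarrow\infty .$$
Together with (1), this proves (b). ∎
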